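\documentclass[11pt,a4paper,aps,prd,nofootinbib]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{slashed}
\usepackage{hyperref}

\begin{document}

\title{Masses in the softly broken supersymmetric sigma model beyond the large-$N$ limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the boson and fermion masses of the two-dimensional ${\cal N}=1$ supersymmetric $O(N)$ sigma model with a softly deformed constraint, previously known at $N=\infty$. The $1/N$ corrections to both pole masses are obtained for an arbitrary deformation $\eta$. They show that the boson mass, which is constant at leading order, is raised by the deformation. For small and for large $\eta$ we obtain the full dependence on $N$. Let $m$ be the supersymmetric mass, $\Delta=1/(N-2)$ and $\epsilon=\pi N\Delta\,\eta$. For $N\geq7$ the exact S-matrix leads to $M_{\psi,\phi}=m+\frac{\epsilon}{2}\left[(1+2\Delta)/\cos\pi\Delta\pm1\right]+O(\eta^2)$. For large $\eta$ the model goes over into the bosonic sigma model, with $M_\phi\simeq m\,\Gamma(1-\Delta)\left[2W(\epsilon/m)/\mathrm{e}\right]^{\Delta}$, where $W$ is the Lambert function. Both formulas agree with the independent $1/N$ calculation.
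\end{abstract}

\maketitle

\section{Introduction}

The two-dimensional $O(N)$ nonlinear sigma model (NLSM) and its supersymmetric (SUSY) extension~\cite{Witten,DVF} are among the few asymptotically free theories whose dynamically generated masses can be computed. Both admit a $1/N$ expansion~\cite{Alvarez,BCR}, both have factorized S-matrices~\cite{ZZ,SW}, and for both the mass is known exactly in units of $\Lambda_{\overline{\rm MS}}$~\cite{HN,EH}. Much less is known once supersymmetry is softly broken.

A simple way to break it was proposed in three dimensions by Lehum and da Silva~\cite{LS}, and was studied in two dimensions by Bevilaqua, Lehum and da Silva~\cite{BLS}. In the conventions of Ref.~\cite{Gates}, where $(D^2)^2=\Box$, the action is
\begin{equation}\label{action}
S=\int\! d^2x\,d^2\theta\,\Big\{\frac12\Phi_iD^2\Phi_i+\Sigma\Big[\Phi_i^2-\frac Ng\,(1+\theta^2g\eta)\Big]\Big\}~,\qquad i=1,\dots,N~,
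\end{equation}
with $\Phi_i=\phi_i+\theta\psi_i-\theta^2F_i$ and $\Sigma=\rho+\theta\chi-\theta^2\sigma$. The two couplings enter the Lagrangian only through
\begin{equation}\label{sources}
{\cal L}\supset-\frac Ng\,\sigma+N\eta\,\rho~,
\end{equation}
and the second term breaks supersymmetry. The discrete chiral transformation $\rho\to-\rho$ reverses the sign of $\eta$, so we take $\langle\rho\rangle>0$ and let $\eta$ have either sign. Positive $\eta$ then describes the true vacuum and negative $\eta$ the metastable one.

The main result of Ref.~\cite{BLS} is that, at leading order in $1/N$,
\begin{equation}\label{LO}
M_\phi=m_0~,\qquad M_\psi=m_0\,\mathrm{e}^{W(\pi\eta/m_0)}~,
\end{equation}
where $m_0=\mu\,\mathrm{e}^{-2\pi/g(\mu)}$ and $W$ is the principal branch of the Lambert function. A different soft term, which produces no splitting at this order, had been considered by Matsuda~\cite{Matsuda}. At $N=\infty$ the bosons and the fermions do not interact, so Eq.~(\ref{LO}) cannot tell how the breaking is transmitted to the bosons. It also leaves open how the generated mass is connected to that of the bosonic NLSM, a question raised in Refs.~\cite{LS,BLS}.

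Corrections of order $1/N$ to the mass are known for the bosonic NLSM~\cite{BCR}, for the Gross-Neveu model~\cite{FNW,KR} and for the unbroken SUSY NLSM~\cite{Gracey}; see Ref.~\cite{EHreview} for a review. A universal first-order splitting of supermultiplets was found by Boorstein and Kutasov in two-dimensional adjoint QCD~\cite{BK}, and was recently extended to the theory with quarks~\cite{Sun}. A relation of that kind gives the difference of the two masses but not the masses themselves. To our knowledge, the masses of the model (\ref{action}) with $\eta\neq0$ have not been computed beyond Eq.~(\ref{LO}).

Our purpose is to do so. In Sec.~\ref{sec:NLO} we compute both pole masses at order $1/N$ for arbitrary $\eta$. In Sec.~\ref{sec:small} we obtain both masses at first order in $\eta$ without expanding in $1/N$, and in Sec.~\ref{sec:large} we treat large $\eta$, again at finite $N$. Throughout, $m$ is the physical mass of the vector supermultiplet at $\eta=0$ for the same bare $g$, and we write
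\begin{equation}\label{defs}
\Delta=\frac1{N-2}~,\qquad \epsilon=\frac{N}{N-2}\,\pi\eta~.
\end{equation}

\section{Pole masses at subleading order in $1/N$}\label{sec:NLO}

Let us eliminate $F_i$ and introduce $\kappa=2\rho$ and $\alpha=4\rho^2-2\sigma$. The Euclidean Lagrangian is
\begin{equation}\label{LE}
{\cal L}_E=\frac12\phi_i(-\partial^2+\alpha)\phi_i+\frac12\bar\psi_i(\slashed\partial+\kappa)\psi_i+\bar u\psi_i\phi_i+\frac N{2g}(\kappa^2-\alpha)-\frac{N\eta}2\kappa~,
\end{equation}
where the Majorana field $u$ is a constant multiple of $\chi$.

We regularize the matter loops by dimensional reduction. Their only divergence is absorbed in $g$ through
\begin{equation}
\int\!\frac{d^2k}{(2\pi)^2}\frac1{k^2+a}-\frac1g=-\frac1{4\pi}\ln\frac a{m_0^2}~.
\end{equation}
We also restrict the superfield $\Sigma$ to momenta $\ell^2<\Lambda^2$. This respects supersymmetry, which acts linearly on $\Sigma$ and commutes with translations. At order $1/N$ it amounts to a common cutoff on $\alpha$, $\kappa$ and $u$, because the part of $\kappa^2$ with momentum above $\Lambda$ is quadratic in the fluctuations and has no zero mode.

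For constant fields $\alpha=a$ and $\kappa=M$, with $b=M^2$, the matter loops give the potential $NV_0$, where
\begin{equation}\label{V0}
V_0=\frac a{8\pi}\Big(1-\ln\frac a{m_0^2}\Big)-\frac b{8\pi}\Big(1-\ln\frac b{m_0^2}\Big)-\frac{\eta M}2~.
\end{equation}
Its stationary point, $a=m_0^2$ and $M\ln(M/m_0)=\pi\eta$, reproduces Eq.~(\ref{LO}). Setting $w=\frac12\ln(b/a)$, we have at this point
\begin{equation}\label{hess}
\partial_a^2V_0=-\frac1{8\pi a}~,\qquad \partial_M^2V_0=\frac{1+w}{2\pi}~,\qquad\partial_a\partial_MV_0=0~.
\end{equation}
We consider the whole locally stable range $w>-1$.

To describe the fluctuations with momentum $\ell$, put $t=\ell^2$ and define
\begin{equation}\label{IJ}
\{I,\ \ell_\mu J\}=4\pi\!\int\!\frac{d^2k}{(2\pi)^2}\frac{\{1,\ k_\mu\}}{(k^2+b)[(\ell-k)^2+a]}
=\int_0^1\!\frac{\{1,\ \ell_\mu\xi\}\,d\xi}{\xi a+(1-\xi)b+\xi(1-\xi)t}~.
\end{equation}
The quadratic part of the effective action is then
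\begin{equation}\label{S2}
S_2=\frac N{8\pi}\int\!\frac{d^2\ell}{(2\pi)^2}\Big[-\frac A2|\delta\alpha|^2+K|\delta\kappa|^2-\bar u\,(MI-i\slashed\ell J)\,u\Big]~,
\end{equation}
where $A=I|_{b\to a}$ and $K=\frac12(t+4b)\,I|_{a\to b}+\ln(b/m_0^2)$. With $t=4a\sinh^2(v_a/2)=4b\sinh^2(v_b/2)$, these are
\begin{equation}\label{AK}
A=\frac{v_a}{a\sinh v_a}~,\qquad K=v_b\coth\frac{v_b}2+\ln\frac b{m_0^2}~.
\end{equation}
For the mixed loop we use the variables
\begin{eqnarray}
&&t=2\sqrt{ab}\,(\cosh v-\cosh w)~,\qquad R=\frac{dt}{dv}=2\sqrt{ab}\,\sinh v~,\nonumber\\
&&c=\frac{t+a-b}R=\frac{\cosh v-\mathrm{e}^w}{\sinh v}~,\qquad \tilde c=\frac{t+b-a}R~,\label{vars}
\end{eqnarray}
which satisfy
\begin{equation}\label{ids}
R^2(1-c^2)=4bt~,\qquad R(1-c)=2b(1-\mathrm{e}^{-v-w})~,\qquad R(1-\tilde c)=2a(1-\mathrm{e}^{w-v})~.
\end{equation}
The integrals (\ref{IJ}) are $I=2v/R$ and $tJ=cv+w$. The determinant of the kernel of $u$ is therefore $Q/t$, with
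\begin{equation}\label{Q}
Q=t\,(tJ^2+bI^2)=v^2+w^2+2wvc~.
\end{equation}

We will need these kernels to have no zeros for real $v_a$, $v_b$ and $v$. Clearly $A>0$ and $K\geq2(1+w)>0$. Real $v$ corresponds to $t\geq-(\sqrt b-\sqrt a)^2$, where Eq.~(\ref{IJ}) gives $0<J<I$. Hence $Q/t>0$ whenever $t>-b$, which covers all real $v$ if $w\geq0$. The same conclusion holds in the metastable vacuum.\footnote{For $-1<w<0$ only $|v|<|w|$, where $t<0$, has to be examined. With $G(x)=(\mathrm{e}^x-1)/x^2$, Eq.~(\ref{Q}) reads $Q=\mathrm{e}^w(w^2-v^2)^2\,[G(|w|+v)-G(|w|-v)]/(2\sinh v)$. The derivative of $G(x)-1/x$ increases on $[0,2]$ and equals $1/2$ at $x=2$. For $0<v<|w|$ the square bracket is thus at most $v-2v/(w^2-v^2)\leq-v$. Since $Q$ is even in $v$, it is negative for $|v|<|w|$.}

There are two kinds of corrections to the masses at order $1/N$. The first comes from the tadpoles. The Gaussian integral over (\ref{S2}) adds
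\begin{equation}
V_1=\frac1{8\pi}\int_0^{\Lambda^2}\!dt\,\ln\frac{AK}{Q}+\mbox{const}
\end{equation}
to the potential. By Eq.~(\ref{hess}), the vacuum expectation values are shifted by
\begin{equation}\label{tad}
\delta a=\frac1N\int_0^{\Lambda^2}\!dt\;a\partial_a\ln\frac AQ~,\qquad
\frac{\delta M}M=-\frac1{2Nb(1+w)}\int_0^{\Lambda^2}\!dt\;b\partial_b\ln\frac KQ~.
\end{equation}
The derivatives are taken at fixed $t$ and $m_0$. Using $a\partial_av=-\tilde c/2$, $b\partial_bv=-c/2$, $\partial_ac=(1-c^2)/R$ and $b\partial_bc=-\frac12(1-c^2)\coth v$, we get
\begin{eqnarray}
&&a\partial_a\ln A=-\frac{\tanh(v_a/2)}{v_a}-\frac{2a}{t+4a}~,\qquad b\partial_bK=\frac{v_b}{\sinh v_b}~,\nonumber\\
&&a\partial_aQ=-\tilde c\,(v+wc)-(w+vc)+\frac{2awv(1-c^2)}R~,\nonumber\\
&&b\partial_bQ=w(1-c^2)(1-v\coth v)~.\label{ders}
\end{eqnarray}

The second kind comes from the exchange of one auxiliary field. The inverse propagators are $p^2+a+\delta a+\Pi_\phi$ and $i\slashed p+M+\delta M+\Pi_\psi$, where
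\begin{eqnarray}
\Pi_\phi&=&\frac{8\pi}N\int\!\frac{d^2\ell}{(2\pi)^2}\Big[\frac1A\,\frac1{(\ell-p)^2+a}-\frac tQ\,\frac{\ell\cdot(\ell-p)J+bI}{(\ell-p)^2+b}\Big]~,\nonumber\\
\Pi_\psi&=&\frac{4\pi}N\int\!\frac{d^2\ell}{(2\pi)^2}\Big[-\frac1K\,\frac{M+i(\slashed\ell-\slashed p)}{(\ell-p)^2+b}+\frac tQ\,\frac{MI+i\slashed\ell J}{(\ell-p)^2+a}\Big]~.\label{Pi}
\end{eqnarray}

The continuation to the mass shell needs care, because the external mass $m_e$ may exceed the internal mass $m_i$. For $p^2=-m_e^2$ and $m_e<m_i$, the angular average of the propagator is $[(t+m_e^2+m_i^2)^2-4m_e^2m_i^2]^{-1/2}$. For any function $h$ it follows that
\begin{equation}\label{cont}
4\pi\!\int\!\frac{d^2\ell}{(2\pi)^2}\frac{h(t)}{(\ell-p)^2+m_i^2}=\int_{\ln(m_i/m_e)}\!dv\;h\big(2m_em_i\cosh v-m_e^2-m_i^2\big)~.
\end{equation}
Here and below an omitted upper limit corresponds to $t=\Lambda^2$. The right-hand side is analytic in $m_e$ as long as $h$ is analytic for $t\geq-(m_e-m_i)^2$, which we have checked for our kernels. It therefore also gives the result for $m_e>m_i$, where the lower limit is negative. Thus the $u$-exchange integral starts at $v=w$ for the boson and at $v=-w$ for the fermion.

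In Eq.~(\ref{Pi}) we now replace $\slashed\ell$ by $\slashed p\,(\ell\cdot p)/p^2$ and express $\ell\cdot p$ through the denominator. Terms in which the denominator cancels have, like the tadpoles, the form $\int dt\,h(t)=\int dv\,R\,h$. Their integrand is odd in $v$, so either $w$ or $-w$ can serve as the lower limit. Setting $p^2=-a$ in $\Pi_\phi$ and $i\slashed p=-M$ in $\Pi_\psi$, we obtain
\begin{eqnarray}
N\Pi_\phi&=&\int_0\frac{dt}{v_a}-\int_w\!dv\,\frac RQ\Big[(c+1)\,tJ+\frac{2btI}R\Big]\nonumber\\
&=&\int_0\frac{dt}{v_a}-\int_w\!dv\,\frac{R\,(1+c)(v+w)}Q~,\label{Piphi}\\
\frac{N\Pi_\psi}M&=&-\int_0\!dt\,\frac{\coth(v_b/2)-1}{2bK}+\int_{-w}\!dv\,\frac R{2bQ}\Big[(c-1)\,tJ+\frac{2btI}R\Big]\nonumber\\
&=&-\int_0\!dv_b\,\frac{1+\mathrm{e}^{-v_b}}K+\int_{-w}\!dv\,\frac{(v-w)(1-\mathrm{e}^{-v-w})}Q~.\label{Pipsi}
\end{eqnarray}

Let us first collect the boson mass, $M_\phi^2=a+\delta a+\Pi_\phi$. The quadratic divergences cancel between Eqs.~(\ref{tad}) and (\ref{Piphi}). With Eq.~(\ref{ids}) and $\sinh v\,[1-\tanh(v/2)]=1-\mathrm{e}^{-v}$, what remains is
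\begin{eqnarray}
N\,\frac{M_\phi-m_0}{m_0}&=&-\ln\frac{\Lambda^2}{4m_0^2}+\int_0\!dv_a\,\frac{1-\mathrm{e}^{-v_a}}{v_a}\nonumber\\
&&-\int_w\!dv\,\frac{(1-\mathrm{e}^{w-v})(v+wc)+wv(1-c^2)}Q~.\label{Mphi1}
\end{eqnarray}
At $w=0$ the two integrals cancel, and the supersymmetric mass is
\begin{equation}\label{mm0}
m=m_0\Big(1-\frac1N\ln\frac{\Lambda^2}{4m_0^2}\Big)~.
\end{equation}
For $w\neq0$ both integrands fall as $1/v$, so a finite change of either upper limit has no effect as $\Lambda\to\infty$. To combine them, define
\begin{equation}\label{xy}
x=v-w~,\qquad y=v+w=x+2w~,\qquad X=\mathrm{e}^x-1~,\qquad Y=1-\mathrm{e}^{-y}~.
\end{equation}
Then $c=(X-Y)/(X+Y)$ and $Q=(y^2X+x^2Y)/(X+Y)$. After renaming $v_a$ as $x$, the difference of the two integrals in Eq.~(\ref{Mphi1}) becomes
\begin{equation}\label{fphi}
f_\phi(w)=2w\int_0^\infty\!\frac{X\,dx}{y^2X+x^2Y}\left[\frac{y\,(1-\mathrm{e}^{-x})}x-\frac{(x+y)\,Y}{X+Y}\right]~.
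\end{equation}

The fermion mass is $M_\psi=M+\delta M+\Pi_\psi$. Equations (\ref{tad}) and (\ref{ders}) give
\begin{equation}\label{dM}
\frac{\delta M}M=-\frac1{N(1+w)}\Big[\int_0\!dv_b\,\frac{v_b}K+2w\!\int_{-w}\!dv\,\frac TQ\Big]~,\qquad T=\frac{(\cosh v-\cosh w)(v\coth v-1)}{\sinh v}~.
\end{equation}
Since $v_b/K=(1-2w/K)\tanh(v_b/2)$, the first integral contains the divergent term $\int_0dv_b\tanh(v_b/2)=\ln(\Lambda^2/4M^2)$. On the other hand, the leading-order mass $M$ has still to be expressed through $m$ and $\epsilon$. The gap equation implies $(1+w)\,d\ln M=d\ln m_0+w\,d\ln\eta$. Using Eq.~(\ref{mm0}) and $\pi\eta=\epsilon\,(1-2/N)$, we find
\begin{equation}
M=m\,\mathrm{e}^{W(\epsilon/m)}\Big[1+\frac1{N(1+w)}\ln\frac{\Lambda^2}{4M^2}\Big]~,
\end{equation}
and the two logarithms cancel. The remaining terms of Eqs.~(\ref{Pipsi}) and (\ref{dM}) give the relative correction $f_\psi/N$, where
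\begin{eqnarray}
f_\psi(w)&=&\lim_{L\to\infty}\Big\{\int_{-w}^L\frac{dv}Q\Big[(v-w)(1-\mathrm{e}^{-v-w})-\frac{2w}{1+w}\,T\Big]\nonumber\\
&&\qquad\quad-\int_0^L\!\frac{dv}{v\coth(v/2)+2w}\Big[1+\mathrm{e}^{-v}-\frac{2w}{1+w}\tanh\frac v2\Big]\Big\}~.\label{fpsi}
\end{eqnarray}
Both integrands behave as $(1-w)/[(1+w)v]+O(v^{-2})$, so the limit exists for every $w>-1$. In particular, $\eta$ needs no renormalization.

We have thus arrived at the pole masses
\begin{equation}\label{NLO}
M_\phi=m\Big[1+\frac{f_\phi(w)}N+O(N^{-2})\Big]~,\qquad M_\psi=m\,\mathrm{e}^w\Big[1+\frac{f_\psi(w)}N+O(N^{-2})\Big]~,
\end{equation}
where from now on $w=W(\epsilon/m)$. This differs from the previous $w$ by $O(1/N)$, which is immaterial inside $f_\phi$ and $f_\psi$. Both functions vanish at $w=0$, as supersymmetry requires.

The sign of $f_\phi$ can be read from Eq.~(\ref{fphi}). The ratio of the first term in the square bracket to the second is $j(x)j(x+y)/j(y)$, where $j(x)=(2/x)\sinh(x/2)$. For $x,y>0$ this ratio exceeds one, because $j$ is increasing and $j>1$. Hence $f_\phi(w)>0$ for all $w>0$: in the true vacuum the deformation always raises the boson mass at this order.

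For later comparison we evaluate the slopes at $w=0$. With $\tau=\tanh(v/2)$, Eq.~(\ref{fphi}) gives
\begin{equation}\label{slopephi}
f_\phi'(0)=2\int_0^\infty\!dv\,\Big(\frac\tau{v^2}-\frac{\tau'}v\Big)=-2\Big[\frac\tau v\Big]_0^\infty=1~.
\end{equation}
In Eq.~(\ref{fpsi}) the denominators are $v^2+2wv\tau+O(w^2)$ and $v/\tau+2w$. Their first-order variations cancel, because $(1+\mathrm{e}^{-v})\tau=1-\mathrm{e}^{-v}$. The lower limit, the numerator $(v-w)(1-\mathrm{e}^{-v-w})$ and the terms proportional to $2w/(1+w)$ give, in this order,
\begin{equation}\label{slopepsi}
f_\psi'(0)=1+\int_0^\infty\!dv\,\Big(\frac{\mathrm{e}^{-v}}v-\frac{1-\mathrm{e}^{-v}}{v^2}\Big)+2\int_0^\infty\!dv\,\Big(\frac\tau{v^2}-\frac{\tau'}v\Big)=1-1+1=1~.
\end{equation}

\section{Small deformation at finite $N$}\label{sec:small}

At first order in $\eta$ the mass shifts are one-particle expectation values of $-N\eta\rho$ in the integrable theory with $\eta=0$. We compute them by form factor perturbation theory~\cite{DMS}, under the standard analyticity assumptions of the form factor bootstrap~\cite{KW}. The closest calculation is that of Mussardo~\cite{Mussardo}, who solved the coupled boson-fermion form factor equations of the super sinh-Gordon model.

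The asymptotic particles are described by free superfields $\hat\Phi_i$ with action $\frac12\int\hat\Phi_i(D^2+m)\hat\Phi_i$. Writing $\hat\psi^2=\frac12\hat\psi_i^\gamma\hat\psi_{i\gamma}$, the mass terms are $-\frac12m^2\hat\phi^2+m\hat\psi^2$. On shell $\hat F_i=-m\hat\phi_i$, so that
\begin{equation}\label{Z}
Z\hat\Phi^2\big|_{\theta=0}=\frac{\hat\psi^2}m-\hat\phi^2~,\qquad Z\equiv\frac{D^2}{2m}~.
\end{equation}
Between the vacuum and two-particle states of squared energy $s$, the scalar $\rho$ has two invariant form factors,
\begin{equation}\label{FF}
\rho\simeq{\cal F}_\phi(s)\,\hat\phi^2+{\cal F}_\psi(s)\,\frac{\hat\psi^2}m~.
\end{equation}
The supercharges annihilate the vacuum and act on asymptotic states as in the free theory, so Eq.~(\ref{FF}) extends to the whole superfield. Since $Z^2=s/4m^2$, it takes the form
\begin{equation}\label{Fz}
\Sigma\simeq{\cal F}(Z)\,\hat\Phi^2~,\qquad {\cal F}(z)={\cal F}_\phi(4m^2z^2)+(1+z)\,{\cal F}_\psi(4m^2z^2)~.
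\end{equation}

By crossing, the one-particle expectation values are given by the form factors at $s=0$. Comparing $N\eta\rho$ with the mass terms, we get
\begin{equation}\label{shifts}
\delta M_\psi=\frac{N\eta}m{\cal F}_\psi(0)=\frac{N\eta}m{\cal F}'(0)~,\qquad
\delta M_\phi=-\frac{N\eta}m{\cal F}_\phi(0)=\frac{N\eta}m\big[{\cal F}'(0)-{\cal F}(0)\big]~.
\end{equation}

The value ${\cal F}(0)$ follows from the usual spurion argument~\cite{GG}, since $1/g$ and $\eta$ belong to one superfield. According to Eq.~(\ref{sources}), a change of $1/g$ inserts $-N\sigma$. At zero momentum $(D^2)^2=0$, and Eq.~(\ref{Fz}) gives $\sigma\simeq{\cal F}(0)D^2\hat\Phi^2|_{\theta=0}$. This is a supersymmetric mass term, so $\partial m/\partial(1/g)=-2N{\cal F}(0)$. As the cutoff is removed the bare coupling vanishes, and the one-loop beta function~\cite{EH} gives $\partial\ln m/\partial(1/g)\to-2\pi N\Delta$, in accord with Eq.~(\ref{mm0}). Therefore
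\begin{equation}\label{split}
{\cal F}(0)=\pi\Delta\,m~,\qquad \delta M_\psi-\delta M_\phi=\epsilon~.
\end{equation}
This holds whenever the vector multiplet exists, that is, for $N\geq5$.

The derivative ${\cal F}'(0)$ is not fixed by supersymmetry. To find it we use the S-matrix of Shankar and Witten~\cite{SW}, which was tested against perturbation theory in Ref.~\cite{EH}. It is the Gross-Neveu S-matrix times a supersymmetric factor~\cite{HM}. With $s=4m^2\cosh^2(\vartheta/2)$ and the statistical sign removed, its diagonal amplitudes are\footnote{The assignment of the two signs is dictated by Eq.~(\ref{LE}). Since ${\cal Y}=1-2\pi i\Delta/\sinh\vartheta+O(\Delta^2)$, at order $1/N$ the bosons scatter as in the bosonic NLSM ($\alpha$ exchange) and the fermions as in the Gross-Neveu model ($\kappa$ exchange). Our $\psi$ thus corresponds to the state labelled $\phi$ in the supersymmetric factor of Ref.~\cite{HM}. The integral representation of ${\cal Y}$ is taken from Ref.~\cite{Mussardo}.}
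\begin{equation}\label{Sdiag}
S_{\phi\phi\to\phi\phi}=S_{\rm GN}\,{\cal Y}\Big(1-\frac{2i\sin\pi\Delta}{\sinh\vartheta}\Big)~,\qquad
S_{\psi\psi\to\psi\psi}=S_{\rm GN}\,{\cal Y}\Big(1+\frac{2i\sin\pi\Delta}{\sinh\vartheta}\Big)~,
\end{equation}
where
\begin{equation}
{\cal Y}=\frac{U\sinh\frac\vartheta2}{\sinh\frac\vartheta2+i\sin\pi\Delta}~,\qquad
U=\exp\Big[i\!\int_0^\infty\!\frac{d\omega}\omega\,\frac{\sinh\Delta\omega\,\sinh(1-\Delta)\omega}{\cosh^2\frac\omega2\,\cosh\omega}\sin\frac{\omega\vartheta}\pi\Big]~.
\end{equation}
In the $O(N)$ singlet channel, which is the one we need, the Gross-Neveu amplitude is~\cite{ZZ}
\begin{equation}\label{SGN}
S_{\rm GN}=-\frac{\sinh\vartheta+i\sin2\pi\Delta}{\sinh\vartheta-i\sin2\pi\Delta}\,
\exp\Big[-2i\!\int_0^\infty\!\frac{d\omega}\omega\,\frac{\mathrm{e}^{-\pi\omega}+\mathrm{e}^{-2\pi\Delta\omega}}{1+\mathrm{e}^{\pi\omega}}\sin\omega\vartheta\Big]~.
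\end{equation}
We take $N\geq7$. The pole at $\vartheta=2\pi i\Delta$ is then a singlet bound state of mass $2m\cos\pi\Delta$, and it is the only one below the two-particle threshold.

On the two singlet states $\phi\phi$ and $\psi\psi$, the operation $Z$ is represented by a bilinear in the supercharges. It is a $2\times2$ matrix whose square is $\cosh^2(\vartheta/2)$. By Eq.~(\ref{Z}) it is not diagonal, and hence is traceless, with diagonal entries $-1$ and $+1$. The S-matrix commutes with $Z$, so it is a linear combination of $1$ and $Z$. Equation (\ref{Sdiag}) fixes this combination to be $S_{\rm GN}{\cal Y}\,(1+2iZ\sin\pi\Delta/\sinh\vartheta)$. Its eigenvalues for $Z=\pm\cosh(\vartheta/2)$ are
\begin{equation}\label{Spm}
S_+=S_{\rm GN}\,U~,\qquad S_-=S_+\,\frac{\sinh\frac\vartheta2-i\sin\pi\Delta}{\sinh\frac\vartheta2+i\sin\pi\Delta}~.
\end{equation}
Note that the bound-state pole cancels in $S_-$.

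Write $S_\pm=\mathrm{e}^{2i\delta_\pm}$, with continuous phases that vanish at infinite energy, where they are $O(1/\vartheta)$. As $\vartheta$ runs from $0$ to $\infty$, each of the two factors in Eq.~(\ref{SGN}) loses a phase $\pi$, while the phase of $U$ returns to zero. As functions of $z=\cosh(\vartheta/2)$ the phases therefore obey
\begin{equation}\label{phases}
\delta_+(1)=\pi~,\qquad\delta_-(1)=\frac\pi2~,\qquad \delta_+-\delta_-=\arctan\frac{\sin\pi\Delta}{\sqrt{z^2-1}}~.
\end{equation}

The coupled equations for ${\cal F}_\phi$ and ${\cal F}_\psi$ now reduce to a scalar problem. The function ${\cal F}(z)$ is polynomially bounded and meromorphic in the plane cut along $z\geq1$ and $z\leq-1$. The bound state couples only to the channel $S_+$, so the only pole is a simple one at $z=+\cos\pi\Delta$. Watson's theorem in the two eigenchannels reads
\begin{equation}\label{Watson}
{\cal F}\big(\pm(z+i0)\big)=S_\pm\,{\cal F}\big(\pm(z-i0)\big)~,\qquad z>1~.
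\end{equation}
A solution without zeros or poles is the Omn\`es function~\cite{Omnes}
\begin{equation}\label{Omega}
\Omega(z)=\exp\Big\{\frac z\pi\int_1^\infty\frac{dz'}{z'}\Big[\frac{\delta_+(z')}{z'-z}-\frac{\delta_-(z')}{z'+z}\Big]\Big\}~.
\end{equation}
By Eq.~(\ref{phases}), it behaves as $(1-z)^{-1}$ near $z=1$ and as $(1+z)^{-1/2}$ near $z=-1$. At infinity $\Omega$ and $1/\Omega$ are bounded by powers of $\ln|z|$. Let us set
\begin{equation}\label{Fsol}
{\cal F}(z)=P(z)\,\frac{(1-z^2)\,\Omega(z)}{1-z/\cos\pi\Delta}~.
\end{equation}
Then $P$ has no cuts, and no poles away from $z=\pm1$. The matrix elements of $\rho$ are finite at threshold, so $P$ is at most $O(|1\mp z|^{-1/2})$ there and these singularities are removable. Hence $P$ is a polynomial.

Its degree is limited by the positivity argument of Ref.~\cite{DM}. The two-particle contribution to $\langle\rho(r)\rho(0)\rangle$ is proportional to
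\begin{equation}
\int_0^\infty\!d\vartheta\,\Big(|{\cal F}_\phi|^2+\sinh^2\frac\vartheta2\,|{\cal F}_\psi|^2\Big)K_0\Big(2mr\cosh\frac\vartheta2\Big)~.
\end{equation}
If $P$ has degree $n$, this grows as $r^{-2n-2}$ for $r\to0$, up to logarithms. It cannot exceed the full correlator, which grows as $r^{-2}$ up to logarithms, because $\rho\propto\bar\psi\psi$ and the theory is asymptotically free. Thus $n=0$, and Eq.~(\ref{split}) gives $P=\pi\Delta\,m$.

The form factor is now completely determined. Its logarithmic derivative at the origin involves only the difference $\delta=\delta_+-\delta_-$,
\begin{equation}
\frac{{\cal F}'(0)}{{\cal F}(0)}=\frac1{\cos\pi\Delta}+\frac1\pi\int_1^\infty\frac{dz}{z^2}\,\delta(z)~.
\end{equation}
Integrating by parts and using $\delta$ as the variable, we have
\begin{equation}
\int_1^\infty\frac{dz}{z^2}\,\delta(z)=\frac\pi2-\int_0^{\pi/2}\!\frac{\sin\delta\;d\delta}{\sqrt{1-\cos^2\pi\Delta\,\cos^2\delta}}=\frac\pi2-\frac{\pi/2-\pi\Delta}{\cos\pi\Delta}~,
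\end{equation}
so that ${\cal F}'(0)/{\cal F}(0)=\frac12\left[1+(1+2\Delta)/\cos\pi\Delta\right]$. Substituting in Eq.~(\ref{shifts}), we obtain
\begin{equation}\label{exact}
M_{\psi,\phi}=m+\frac{\pi N\eta}{2(N-2)}\left[\frac{N}{(N-2)\cos\frac{\pi}{N-2}}\pm1\right]+O(\eta^2)~,
\end{equation}
where the upper sign refers to the fermion.

At large $N$, Eq.~(\ref{exact}) gives $\delta M_\phi=\epsilon/N$ and $\delta M_\psi=\epsilon\,(1+1/N)$, up to $O(\epsilon/N^2)$. These are precisely the slopes (\ref{slopephi}) and (\ref{slopepsi}), which were obtained from Feynman diagrams with no use of the S-matrix. For moderate $N$ the departure from Eq.~(\ref{LO}) is large. At $N=8$, for instance, $\delta M_\phi\approx0.36\,\pi\eta$ and $\delta M_\psi\approx1.69\,\pi\eta$, in place of $0$ and $\pi\eta$.

\section{Large deformation and the bosonic limit}\label{sec:large}

Let us first take $w\to\infty$ in Eq.~(\ref{NLO}). In Eq.~(\ref{fphi}) we may drop $x^2Y$ from the denominator and replace $Y/(X+Y)$ by $\mathrm{e}^{-x}$, with an error $O(w^{-2})$. This leaves
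\begin{equation}\label{fphilarge}
f_\phi(w)\simeq2w\int_0^\infty\!dx\,\Big[\frac{1-\mathrm{e}^{-x}}{xy}-\frac{(x+y)\,\mathrm{e}^{-x}}{y^2}\Big]=\ln2w+\gamma_E-1+O(1/w)~,
\end{equation}
where $\gamma_E$ is Euler's constant.

In Eq.~(\ref{fpsi}), the first integrand for $v>w$ and the second integrand are, respectively,
\begin{equation}
\frac{1-w}{1+w}\,\frac1{x+2w}+O\Big(\frac{\mathrm{e}^{-x/2}}{w}\Big)~,\qquad \frac{1-w}{1+w}\,\frac1{v+2w}+O\Big(\frac{\mathrm{e}^{-v/2}}w\Big)~,
\end{equation}
and their leading terms cancel on integration. For $|v|<w$ the term containing $T$ is odd and drops out. In that interval $J<I$ implies $|Q|\geq|t|(b+t)I^2$, and $b+t\geq\sqrt{ab}\cosh v$. The remaining integrand is then bounded by $(1+2w)\,\mathrm{e}^{-w}\sinh^2v/(v^2\cosh v)$, whose integral is $O(1/w)$. Hence
\begin{equation}\label{fpsilarge}
f_\psi(w)=O(1/w)~.
\end{equation}

The growth of $f_\phi$ shows that the $1/N$ expansion is not uniform at large $\eta$. In this regime, however, the theory is weakly coupled at the scale $M_\psi$, and we can work at fixed $N\geq5$. Let $\zeta(\mu)=2\pi N\Delta/g(\mu)$ in the $\overline{\rm MS}$ scheme. The two-loop beta functions give $d\zeta/d\ln\mu=1+O(\zeta^{-2})$ in the SUSY model and $d\zeta/d\ln\mu=1+\Delta/\zeta+O(\zeta^{-2})$ in the bosonic one~\cite{EHreview}. Up to relative corrections $O(1/\zeta)$, the corresponding scales are
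\begin{equation}\label{Lambdas}
\Lambda_S=\mu\,\mathrm{e}^{-\zeta}~,\qquad\Lambda_B=\mu\,\zeta^\Delta\mathrm{e}^{-\zeta}~.
\end{equation}
The exact masses of the two models are~\cite{EH,HN}
\begin{equation}\label{gaps}
m=2^{2\Delta}\,\frac{\sin\pi\Delta}{\pi\Delta}\,\Lambda_S~,\qquad m_B=\frac{(8/\mathrm{e})^\Delta}{\Gamma(1+\Delta)}\,\Lambda_B~.
\end{equation}

Eliminating $\kappa$ from Eq.~(\ref{LE}) gives the fermions a tree-level mass $g\eta/2=\epsilon/\zeta$. At one loop the superfield $1/g+\theta^2\eta$ is renormalized only by an additive constant, so the running of $\eta$ changes this mass by a relative amount of at most $O(1/\zeta)$. At $\mu=M_\psi$ we have $\zeta=\ln(M_\psi/m)+O(1)$, and therefore $\zeta=w+O(1)$.

Below this scale the fermions decouple and leave the bosonic NLSM. Their quadratic action involves the bosons only through the connection on the tangent bundle of the sphere. By gauge invariance, their one-loop determinant starts with the square of the curvature, which has four derivatives. Thus $\zeta$ has no one-loop threshold correction and is continuous at $\mu=M_\psi$ up to $O(1/\zeta)$. Equation (\ref{Lambdas}) then gives $\Lambda_B/\Lambda_S=w^\Delta[1+O(1/w)]$. Using Eq.~(\ref{gaps}) and $\Gamma(1+\Delta)\Gamma(1-\Delta)=\pi\Delta/\sin\pi\Delta$, we find
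\begin{equation}\label{large}
M_\phi=m\,\Gamma(1-\Delta)\Big(\frac{2w}{\mathrm{e}}\Big)^{\Delta}\big[1+O(1/w)\big]~,\qquad M_\psi=m\,\mathrm{e}^w\big[1+O(1/w)\big]~.
\end{equation}

Expanding Eq.~(\ref{large}) in $1/N$ reproduces Eqs.~(\ref{fphilarge}) and (\ref{fpsilarge}), including the constant $\ln2+\gamma_E-1$. This is a second independent test of Sec.~\ref{sec:NLO}, where the exact masses (\ref{gaps}) were not used.

\section{Final remarks}

We have extended the leading-order masses (\ref{LO}) in three ways. Equations (\ref{fphi}), (\ref{fpsi}) and (\ref{NLO}) give the $1/N$ corrections for any deformation, in both the true and the metastable vacuum. Equation (\ref{exact}) gives both masses at first order in $\eta$ for every $N\geq7$, and Eq.~(\ref{large}) gives their behavior at large $\eta$ for every $N\geq5$. The first result uses only the $1/N$ expansion. The second relies on the Shankar-Witten S-matrix and the usual analyticity of form factors, and the third on decoupling and the known exact mass gaps.

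These results also locate the bosonic limit of the generated mass. In Ref.~\cite{BLS} it was sought by setting $\psi=\rho=\chi=0$, and was found to be absent. It is reached instead at large $\eta$, where $\langle\rho\rangle$ and $\langle\sigma\rangle$ both grow and the combination $\alpha=4\rho^2-2\sigma$ acts as the bosonic Lagrange multiplier. At order $1/N$, the function $f_\phi$ interpolates smoothly between the exact mass gap of the SUSY NLSM and that of the bosonic NLSM.

We have not established Eq.~(\ref{exact}) for $N=5$ and $6$, where the pole at $\vartheta=2\pi i\Delta$ is no longer an ordinary bound state. Its divergence as $N\to4$ has a simple heuristic interpretation. There the vector particle becomes a loosely bound pair of kinks of mass $M_K=m/(2\sin\pi\Delta)$, with mean separation $1/(2M_K\cos\pi\Delta)$, and the region between them is in the false vacuum. At large $N$ the false vacuum costs an energy $2\epsilon M_K$ per unit length. If this relation persists at finite $N$, the mass shift is $\epsilon/\cos\pi\Delta$, which is the singular part of Eq.~(\ref{exact}).

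Finally, the reduction of the two form factors to one function of $D^2$ used only ${\cal N}=1$ supersymmetry and elastic scattering. We expect it to give the soft mass shifts of other integrable supersymmetric models as well.

\end{document}
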